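\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\SK}{S_{k,\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\bad}{\operatorname{bad}}

\begin{document}

\title{\bf\Large Oriented stars: the remaining inducibilities\\ and the extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\SK$ be the oriented star with $k$ arcs leaving its center and $\ell$ arcs entering it. Hu, Ma, Norin and Wu found the inducibility of $\SK$ for $k,\ell\ge1$ and $k+\ell\ge6$, and conjectured that their formula is valid as soon as $k+\ell\ge3$. We prove it for $k+\ell\ge4$. Since the case of $S_{2,1}$ is known, this settles the conjecture. For all $k,\ell\ge 1$ with $k+\ell\ge4$ we also prove the exact result that they left open: every large extremal graph is an orientation of a complete bipartite graph, with asymptotically prescribed degrees.
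\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph can an $n$-vertex graph contain? This question goes back to Pippenger and Golumbic~\cite{PG}, and we study it for oriented graphs. Given an oriented graph $H$, call an $n$-vertex oriented graph \emph{extremal} if it has the largest possible number of induced copies of $H$. This number, divided by $\binom{n}{|V(H)|}$, tends to a limit $i(H)$, the \emph{inducibility} of $H$. (Allowing two opposite arcs would not change the maximum, as such a pair lies in no induced copy.)

The \emph{oriented star} $\SK$ consists of a center, $k$ out-leaves and $\ell$ in-leaves. By reversing arcs we may assume that $k\ge\ell$. For $\ell=0$ the inducibility was found by Falgas-Ravry and Vaughan~\cite{FV} when $k\le3$, and by Huang~\cite{Huang} in general. For the directed path $S_{1,1}$, Thomass\'e conjectured the value $2/5$ (see~\cite{Sul}), and a proof by Hladk\'y, Kr\'al' and Norin is announced in~\cite{CLP}. In these cases the optimal constructions are iterated blow-ups.

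Hu, Ma, Norin and Wu~\cite{HMNW} discovered that the other stars behave differently. Let $k\ge\ell\ge1$ and $m=k+\ell\ge3$, and put
\[
g(d)=d^k(1-d)^\ell,\qquad \lambda=\frac{k^k\ell^\ell}{m^m},\qquad \kappa=\frac{(k-1)^{k-1}\ell^\ell}{(m-1)^{m-1}},\qquad t_0=\frac{k-1}{m-1},
\]
\[
F(\alpha,d)=\alpha(1-\alpha)^mg(d)+\begin{cases}\kappa(1-\alpha)\alpha^m(1-d)&\text{if }k>\ell,\\ \lambda(1-\alpha)\alpha^m&\text{if }k=\ell.\end{cases}
\]
Let $\OPT$ be the maximum of $F$ on $[0,\frac12]\times[0,1]$. They proved the formula below for $m\ge6$ and conjectured it for all $m\ge3$. Our first result confirms this conjecture.

\begin{thm}\label{t:main}
If $k\ge\ell\ge1$ and $m=k+\ell\ge3$, then
\[
i(\SK)=\frac{(m+1)!}{k!\,\ell!}\,\OPT .
\]
\end{thm}

Five stars were not covered by~\cite{HMNW}. For $S_{2,1}$ that paper reports a flag algebra computation, and Bo\.zyk, Grzesik and Kielak~\cite{BGK} gave an exact computer-assisted proof that $i(S_{2,1})=81/400$. We quote their result for $m=3$. For $S_{2,2}$ and $S_{3,2}$, a footnote in~\cite{HMNW} states without proof that sharper estimates would suffice. The cases of $S_{3,1}$ and $S_{4,1}$ were open. We treat all $m\ge4$ without computer assistance and obtain, in particular,
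\[
i(S_{3,1})=0.17378\ldots,\quad i(S_{4,1})=0.16467\ldots,\quad i(S_{2,2})=\tfrac5{32},\quad i(S_{3,2})=0.13905\ldots.
\]

Our second result describes the extremal graphs. The function $F$ has a unique maximizer $(\alpha_*,d_*)$, by Lemma~\ref{l:opt}.

\begin{thm}\label{t:exact}
Let $k\ge\ell\ge1$, $k+\ell\ge4$ and $\eps>0$. If $n$ is large enough, then every extremal $n$-vertex graph for $\SK$ is an orientation of a complete bipartite graph, whose parts $X$ and $Y$ satisfy the following.
\begin{enumerate}
\item $|X|=(\alpha_*\pm\eps)n$, and each vertex of $X$ has out-degree $(d_*\pm\eps)|Y|$.
\item If $k=\ell$, then each vertex of $Y$ has out-degree $(\frac12\pm\eps)|X|$.
\item If $k>\ell$, then $Y$ splits into $Y_1$ and $Y_2$ with $|Y_1|=(\frac{1-d_*}{t_0}\pm\eps)|Y|$, where each vertex of $Y_1$ has out-degree $(t_0\pm\eps)|X|$ and each vertex of $Y_2$ has out-degree $0$.
\end{enumerate}
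\end{thm}

This is new for $m\ge6$ as well. The introduction of~\cite{HMNW} mentions that the extremal graphs are complete bipartite, but Section~5 of that paper explains that the exact statement does not follow directly from the bounds proved there, and leaves it open. For $k=\ell$ we can deduce the exact number of copies.

\begin{cor}\label{c:count}
Let $k\ge2$ and $b(t)=\binom{\lfloor t/2\rfloor}{k}\binom{\lceil t/2\rceil}{k}$. For large $n$, the maximum number of induced copies of $S_{k,k}$ in an $n$-vertex oriented graph is $\max_{0\le a\le n}\{a\,b(n-a)+(n-a)\,b(a)\}$.
\end{cor}

Section~\ref{s:pre} contains an outline, the notation and some basic inequalities. In Section~\ref{s:lower} we recall the construction and derive Theorem~\ref{t:main} from our main lemma, which is proved in Section~\ref{s:upper}. Theorem~\ref{t:exact} is proved in Section~\ref{s:exact}, and Section~\ref{s:remarks} discusses what remains open. The numerical estimates are in Appendix~\ref{s:app}.

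\section{Preliminaries}\label{s:pre}

\subsection{Proof outline}

Our framework is that of~\cite{HMNW}. In an extremal graph all vertices lie in about the same number of stars, and this separates the vertices into a set $X$ of high degree and a set $Y$ of low degree. The stars are sorted into five types according to how they meet $X$ and $Y$. One then shows that edges inside the parts, and non-edges between them, destroy more stars than they create. The basic counts in Lemma~\ref{l:local}, and the idea of paying for edges inside $Y$ with stars centered in $Y$ when $\ell=1$, also come from~\cite{HMNW}. We add three ingredients.
\begin{itemize}
\item For $S_{3,1}$ the usual degree inequality does not exclude vertices of degree about $n/2$. We count the stars at a leaf by exposing a \emph{second} leaf before the center. This replaces the degree of the first leaf by the in-degree of the second, for which we have a better bound.
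\item We charge all gains and losses to individual vertices of $X$. For $\ell=1$ we interpolate between two bounds on the number of stars centered at $y\in Y$, with a weight proportional to the degree of $y$ inside $Y$. This works for all $m\ge4$, and it leaves a surplus that is linear in the number of misplaced pairs.
\item We apply this linear bound after slightly increasing the weight of one vertex, and so learn that no vertex of an extremal graph is atypical. For related passages from linear stability to exact results, see~\cite{PST,LPSS}.
\end{itemize}

\subsection{Weighted graphs and random maps}

From now on $m\ge4$, except in Lemma~\ref{l:opt}. In particular $k\ge2$. Implicit constants may depend on $k$ and $\ell$.

A \emph{weighted graph} is a finite oriented graph $G$ with a positive probability measure $\mu$ on its vertices. Unweighted graphs carry the uniform measure. We write $\int_Zf$ for $\sum_{v\in Z}\mu(v)f(v)$, and omit $Z$ if it is $V(G)$.

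Let $\phi$ map the vertices of $\SK$ to $V(G)$ independently according to $\mu$. Call $\phi$ a \emph{star} if it maps arcs to arcs, preserving their directions, and maps no two leaves to adjacent vertices. Two leaves may have the same image. Let $s=s(G)$ be the probability that $\phi$ is a star. With $c$ denoting the center of $\SK$, define
\[
\sigma_c(v)=\Pr[\phi\text{ is a star}\mid\phi(c)=v],\qquad
\sigma_L(v)=\sum_{\text{leaves }z}\Pr[\phi\text{ is a star}\mid\phi(z)=v],
\]
and $\sigma=\sigma_c+\sigma_L$. Then $\int\sigma_c=s$ and $\int\sigma=(m+1)s$.

If an unweighted $n$-vertex graph has $N$ induced copies of $\SK$, of which $N(v)$ contain $v$, then
\begin{equation}\label{e:count}
k!\,\ell!\,N=s\,n^{m+1}+O(n^m)\qquad\text{and}\qquad k!\,\ell!\,N(v)=\sigma(v)n^m+O(n^{m-1}).
\end{equation}

\subsection{Notation}

For a vertex $v$ and a set $Z$, let $N^+_Z(v)$ and $N^-_Z(v)$ be the sets of out- and in-neighbors of $v$ in $Z$, and let $\rho^+_Z(v)$ and $\rho^-_Z(v)$ be their measures. Put $\rho_Z=\rho_Z^++\rho_Z^-$ and $\rho^0_Z=\mu(Z)-\rho_Z$. The subscript is dropped when $Z=V(G)$. A vertex counts as a non-neighbor of itself.

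Let $\lambda_{p,q}=p^pq^q/(p+q)^{p+q}$, where $0^0=1$. Thus $\lambda=\lambda_{k,\ell}$ and $\kappa=\lambda_{k-1,\ell}$. We also need
\[
K=\frac{m^m}{(m-1)^{m-1}},\qquad L=\ell\lambda_{k,\ell-1},\qquad
M=\max\{k(k-1)\lambda_{k-2,\ell},\ k\ell\lambda_{k-1,\ell-1},\ \ell(\ell-1)\lambda_{k,\ell-2}\},
\]
where the last entry is omitted if $\ell=1$.

\subsection{Basic inequalities}

By the AM--GM inequality,
\begin{equation}\label{e:amgm}
a^pb^q\le\lambda_{p,q}(a+b)^{p+q}\qquad\text{for }a,b\ge0.
\end{equation}
In particular $g(d)\le\kappa d$ on $[0,1]$, with equality exactly at $0$ and $t_0$.

Let $e_0=1$ and $e_j=(1+1/j)^j$ for $j\ge 1$. This sequence increases to $e$, and $e_1=2$. We have $K=me_{m-1}$, $k\kappa=K\lambda/e_{k-1}$ and $L=K\lambda/e_{\ell-1}$. The three entries defining $M$ equal $\lambda m^m/(m-2)^{m-2}$ divided by $e_{k-1}e_{k-2}$, $e_{k-1}e_{\ell-1}$ and $e_{\ell-1}e_{\ell-2}$, respectively. Hence
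\begin{equation}\label{e:const}
K<em,\qquad k\kappa\le L\le K\lambda,\qquad \kappa<e\lambda,\qquad M\le\frac{m^m}{2(m-2)^{m-2}}\,\lambda .
\end{equation}

\begin{lem}\label{l:local}
In every weighted graph, for all vertices $v,w$ and nonempty sets $Z$, the following hold.
\begin{enumerate}
\item[(i)] $\sigma_c(v)\le\rho^+(v)^k\rho^-(v)^\ell\le\lambda\rho(v)^m$.
\item[(ii)] $\sigma_L(v)\le\big(L\rho^+(v)+k\kappa\rho^-(v)\big)\rho^0(v)^{m-1}\le L\rho(v)\rho^0(v)^{m-1}$.
\item[(iii)] The sum of $\Pr[\phi\text{ is a star}\mid\phi(z)=v,\ \phi(z')=w]$ over ordered pairs of distinct leaves $z,z'$ is at most $M\rho(w)\rho^0(v)^{m-2}$.
\item[(iv)] If $\rho_Z\le\gamma$ on $Z$, then the probability that $\phi$ is a star inside $Z$ is at most each of
\[
\lambda\gamma^m,\qquad \frac\kappa2\gamma^{m-1}\int_Z\rho_Z,\qquad \kappa\int_Z\rho_Z\,(\rho^0_Z)^{m-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
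Suppose that the center and some leaves have been placed, and that the remaining $p$ out-leaves and $q$ in-leaves must lie in a set of measure $t$. The two kinds of leaves go to disjoint subsets of this set, so by \eqref{e:amgm} they are placed correctly with probability at most $\lambda_{p,q}t^{p+q}$.

This gives (i). It also gives (ii), since the other leaves are non-neighbors of $v$. In (iii) the center is a neighbor of $w$. Once it is chosen, its arcs to $v$ and $w$ determine the kinds of $z$ and $z'$, which leaves $k(k-1)$, $k\ell$ or $\ell(\ell-1)$ pairs. The other leaves are non-neighbors of $v$.

The first bound in (iv) follows as in (i). For the other two, place the center and one out-leaf on an arc of $G[Z]$. These arcs have total measure $\frac12\int_Z\rho_Z$. The remaining leaves are neighbors of the center, which gives the second bound, and non-neighbors of the chosen leaf, which gives the third.
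\end{proof}

\begin{lem}\label{l:opt}
Let $m\ge3$. Then $F$ has a unique maximizer $(\alpha_*,d_*)$ in $[0,\frac12]\times[0,1]$. If $k=\ell$, then $d_*=\frac12$. If $k>\ell$, then $t_0<d_*<k/m$ and
\[
\alpha_*=\frac{1+mu}{(m+1)(1+u)},\qquad d_*=\frac{k}{m+u},\qquad \OPT=\frac{k^k(\ell+u)^\ell(1+mu)}{(m+1)^{m+1}(1+u)^m},
\]
where $u$ is the least positive root of $P(u)=\kappa(1+mu)^{m-1}-k^ku(\ell+u)^{\ell-1}$.
\end{lem}

\begin{proof}
Put $\beta=1-\alpha$, $q=(\alpha/\beta)^{m-1}$ and $\Phi(\alpha)=\max_dF(\alpha,d)$.

First let $k>\ell$, so that $F=\alpha\beta^m(g(d)+\kappa q(1-d))$. Then
\[
\Phi(\tfrac12)\le\frac{\kappa}{2^{m+1}}\le\frac{k^k\ell^\ell}{(m+1)^{m+1}}<F\Big(\frac1{m+1},\frac km\Big).
\]
The middle inequality is checked directly for $(k,\ell)=(2,1),(3,1)$. For $m\ge5$ it follows from $\kappa<e\lambda$ and $2^{m+1}>e^2(m+1)$. So we may assume $0<\alpha<\frac12$. As $g(d)\le\kappa d$ with equality at $t_0$, and $g$ decreases on $[k/m,1]$, every optimal $d$ lies in $[t_0,k/m]$. Write $d=k/(m+u)$ with $0\le u\le\ell/(k-1)$. Then
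\[
g'(d)=\frac{u\,g(d)}{1-d}=\frac{k^ku(\ell+u)^{\ell-1}}{(m+u)^{m-1}} .
\]
This increases strictly with $u$ from $0$ to $\kappa$, because $(m-1)u/(m+u)\le\ell/k<1$. So the optimal $d$ is the unique solution of $g'(d)=\kappa q$, and $\alpha\mapsto u$ is an increasing bijection from $(0,\frac12)$ to $(0,\frac{\ell}{k-1})$.

At this $d$ the second summand of $F$ is $u$ times the first. Therefore $\Phi'=\partial F/\partial\alpha$ has the sign of
\begin{equation}\label{e:sign}
\frac{1+mu}{m+u}-\frac\alpha\beta,
\end{equation}
which is the sign of $P(u)$. The function $u(\ell+u)^{\ell-1}(1+mu)^{1-m}$ first increases and then decreases on $(0,\infty)$: the numerator of its logarithmic derivative is a quadratic with constant term $\ell$ and leading coefficient $m(1-k)$. Thus $P$ has at most two positive roots, and is negative only between them. Since $\Phi$ is not maximized at $\frac12$, its only maximizer corresponds to the least root. The formulas follow from the vanishing of \eqref{e:sign}.

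If $k=\ell$, then $d=\frac12$ is optimal, and $\Phi'$ has the sign of \eqref{e:sign} with $u=q$. So the critical points of $\Phi$ solve $u(m+u)^{m-1}(1+mu)^{1-m}=1$, as does $u=1$. The numerator of the logarithmic derivative of the left side is a quadratic whose roots have product $1$. By Rolle's theorem, $\Phi$ has at most one critical point in $(0,\frac12)$. Two maximizers would give two such points.
\end{proof}

For $(k,\ell)=(2,1)$ we get $u=1/9$ and $12\OPT=81/400$. Hence the case $m=3$ of Theorem~\ref{t:main} is the result of~\cite{BGK}.

\section{The construction and the main lemma}\label{s:lower}

The lower bound is \cite[Lemma~3.1]{HMNW}, whose proof we recall.

\begin{lem}\label{l:lower}
There are $n$-vertex oriented graphs $G$ with $s(G)\ge\OPT-o(1)$.
\end{lem}

\begin{proof}
Take a complete bipartite graph with parts $X,Y$ and $|X|=\lfloor\alpha_*n\rfloor$. If $k=\ell$, orient it uniformly at random. If $k>\ell$, choose $Y_1\subseteq Y$ with $|Y_1|=\lfloor\frac{1-d_*}{t_0}|Y|\rfloor$, which is possible as $1-d_*<1-t_0\le t_0$. Direct each edge between $X$ and $Y_1$ towards $X$ independently with probability $t_0$, and direct all remaining edges towards $Y$. With high probability all degrees are within $o(n)$ of their expectations. The stars centered in $X$ and in $Y$ then contribute the two summands of $F(\alpha_*,d_*)$, up to $o(1)$.
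\end{proof}

Call a sequence $(G_n)$ of weighted graphs \emph{balanced} if
\[
\liminf s(G_n)\ge\OPT\qquad\text{and}\qquad\max_v|\sigma(v)-(m+1)s(G_n)|\to0 .
\]
In a weighted graph $G$, let $X=\{v:\rho(v)\ge2/3\}$ and $Y=V(G)\setminus X$. A pair of vertices is \emph{bad} if it is an edge inside $X$, an edge inside $Y$, or a non-edge between $X$ and $Y$. Put
\[
\bad(G)=\int_X\rho_X+\int_Y\rho_Y+\int_X\rho^0_Y .
\]

\begin{lem}\label{l:main}
There is $\delta=\delta(k,\ell)>0$ such that all but finitely many members $G$ of any balanced sequence satisfy $s(G)\le\OPT-\delta\bad(G)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main} for $m\ge4$, assuming Lemma~\ref{l:main}]
Let $G_n$ be extremal on $n$ vertices. By Lemma~\ref{l:lower} and \eqref{e:count}, $s(G_n)\ge\OPT-o(1)$. Replacing a vertex $v$ by a non-adjacent twin of another vertex $w$ increases the number of copies by at least $N(w)-N(v)-O(n^{m-1})$. By extremality and \eqref{e:count}, the values of $\sigma$ differ by $O(1/n)$. So $(G_n)$ is balanced, and Lemma~\ref{l:main} gives $s(G_n)\to\OPT$. Now apply \eqref{e:count}.
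\end{proof}

\section{Proof of the main lemma}\label{s:upper}

\subsection{Types of stars and first estimates}

Let $G$ be a sufficiently late member of a balanced sequence. Put
\[
\alpha=\mu(X),\qquad\beta=1-\alpha,\qquad\gamma=\max_{y\in Y}\rho_Y(y).
\]
A star has \emph{type $1$} if its center is in $X$ and its leaves are in $Y$, and \emph{type $2$} if its center is in $Y$ and its leaves are in $X$. It has \emph{type $X$} or \emph{type $Y$} if it lies inside that set, and \emph{type $0$} if it has leaves in both sets. The corresponding probabilities satisfy $s=s_1+s_2+s_X+s_Y+s_0$. We write $s_1(x)$ and $s_2(y)$ for the first two probabilities conditioned on the center being $x$ or $y$.

Let $r=0.22$ if $(k,\ell)=(3,1)$, and $r=1/m$ otherwise. Let $D=0.43$ if $(k,\ell)=(2,2)$, and $D=0.55$ otherwise. The next claim is proved in Appendix~\ref{s:app}.

\begin{claim}\label{c:rough}
For all $x\in X$ and $y\in Y$:
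\begin{enumerate}
\item[(a)] $\rho(y)\le D$, $\rho^0(x)\le r$ and $\alpha\le r$;
\item[(b)] $s_1(x)>\lambda/3$;
\item[(c)] $\alpha\ge1/(2m)$ and $\gamma^m\le\frac32\alpha^m$.
\end{enumerate}
\end{claim}

For $x\in X$ we use the abbreviations
\[
A_x=N^+_Y(x),\quad B_x=N^-_Y(x),\quad a_x=\mu(A_x),\quad b_x=\mu(B_x),\quad d_x=\frac{a_x}{a_x+b_x},\quad z_x=\rho_X(x).
\]
By part (b) and \eqref{e:amgm},
\[
\frac\lambda3<a_x^kb_x^\ell\le\frac{b_x}{b_x+\alpha}\,a_x^k(b_x+\alpha)^\ell\le\frac{b_x}{b_x+\alpha}\,\lambda,
\]
so $b_x>\alpha/2$. As $(1+2t)(1-t)^2\le1$ on $[0,1]$ and $m\ge4$, it follows that
\begin{equation}\label{e:bz}
(b_x+z_x)(\alpha-z_x)^{m-1}\le b_x\alpha^{m-1}\Big(1-\frac{z_x}\alpha\Big).
\end{equation}
We will compare $s$ with the quantity
\[
T=\int_{x\in X}\beta^mg(d_x)+\begin{cases}\kappa\alpha^{m-1}\int_{x\in X}b_x&\text{if }k>\ell,\\ \lambda\beta\alpha^m&\text{if }k=\ell.\end{cases}
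\]
Since $b_x\le\beta(1-d_x)$ and $\alpha\le\frac12$,
\begin{equation}\label{e:T}
T\le\frac1\alpha\int_{x\in X}F(\alpha,d_x)\le\OPT .
\end{equation}
It therefore suffices to show that $s\le T-\delta\bad(G)$.

\subsection{Stars of types $0$ and $1$}

\begin{claim}\label{c:type0}
$s_0\le\frac\lambda2\int_X\rho^0_Y$.
\end{claim}

\begin{proof}
A star of type $0$ has at least $m-1$ ordered pairs of leaves with the first in $X$ and the second in $Y$, and each such pair is non-adjacent. By Lemma~\ref{l:local}(iii) and Claim~\ref{c:rough}(a),
\[
s_0\le\frac{MDr^{m-2}}{m-1}\int_X\rho_Y^0 .
\]
By \eqref{e:const}, the coefficient is at most $\frac{0.55\,m^2}{2(m-1)(m-2)^{m-2}}\lambda<\lambda/2$.
\end{proof}

Let $Y_x=Y$ if $\ell\ge2$, and $Y_x=Y\setminus B_x$ if $\ell=1$. The distinction is needed because, for $\ell=1$, edges inside $B_x$ destroy no star centered at $x$.

\begin{claim}\label{c:type1}
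For every $x\in X$,
\[
s_1(x)\le\beta^mg(d_x)-\frac{2\lambda}3\rho^0_Y(x)-\frac{\lambda}{3\beta^2}\int_{Y_x}\rho_Y .
\]
\end{claim}

\begin{proof}
Write $\nu=\rho^0_Y(x)=\beta-a_x-b_x$. Consider the probability that a random pair is adjacent, when the pair is drawn from $A_x\times A_x$, from $A_x\times B_x$, or (only if $\ell\ge2$) from $B_x\times B_x$. Let $\xi$ be the largest of these probabilities. Each kind of pair occurs among the leaves, so $s_1(x)\le(1-\xi)a_x^kb_x^\ell$. By Claim~\ref{c:rough}(b),
\[
\beta^mg(d_x)=a_x^kb_x^\ell\Big(1-\frac\nu\beta\Big)^{-m}\ge s_1(x)(1+\xi)\Big(1+\frac{m\nu}\beta\Big)\ge s_1(x)+\frac\lambda3\Big(\xi+\frac{m\nu}\beta\Big).
\]
The adjacent pairs in $Y_x\times Y$ with both ends in $A_x\cup B_x$ have measure at most $\beta^2\xi$. The others have measure at most $2\beta\nu$. Hence $\xi\ge\beta^{-2}\int_{Y_x}\rho_Y-2\nu/\beta$, and the claim follows from $(m-2)/\beta\ge2$.
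\end{proof}

Together the two claims give
\begin{equation}\label{e:01}
s_0+s_1\le\int_{x\in X}\Big(\beta^mg(d_x)-\frac\lambda6\rho^0_Y(x)-\frac\lambda{3\beta^2}\int_{Y_x}\rho_Y\Big).
\end{equation}

\subsection{The case $\ell\ge2$}

By Claim~\ref{c:rough}, $\gamma^{m-1}\le\frac32\alpha^{m-1}\le\frac3{32}\alpha$. So Lemma~\ref{l:local}(iv) and $\kappa<e\lambda$ give $s_Y\le\frac{\lambda\alpha}6\int_Y\rho_Y$. With \eqref{e:01}, this yields
\begin{equation}\label{e:01Y}
s_0+s_1+s_Y\le\int_{x\in X}\beta^mg(d_x)-\frac\lambda6\int_X\rho^0_Y-\frac{\lambda\alpha}6\int_Y\rho_Y .
\end{equation}

Suppose first that $k>\ell$. Exposing one out-leaf, as in Lemma~\ref{l:local}(iv), we have
\begin{equation}\label{e:2X}
s_2(y)\le\kappa\int_{x\in N^+_X(y)}(\alpha-z_x)^{m-1}\qquad\text{and}\qquad s_X\le\kappa\int_{x\in X}z_x(\alpha-z_x)^{m-1}.
\end{equation}
These two bounds hold for all $k$ and $\ell$. Integrating the first over $y\in Y$ and using \eqref{e:bz}, we get
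\[
s_2+s_X\le\kappa\int_{x\in X}(b_x+z_x)(\alpha-z_x)^{m-1}\le\kappa\alpha^{m-1}\int_{x\in X}b_x-\frac{\kappa\alpha^{m-1}}2\int_X\rho_X .
\]

Now let $k=\ell$. For $y\in Y$, split $X$ into $N_X^+(y)$ and its complement. If one of these sets is empty, then $s_2(y)=0$. Otherwise, one of the three edge densities within and between them is at least $\alpha^{-2}\int_X\rho_X$. In both cases $s_2(y)\le\lambda\alpha^m(1-\alpha^{-2}\int_X\rho_X)$. Lemma~\ref{l:local}(iv) gives $s_X\le\frac\kappa2\alpha^{m-1}\int_X\rho_X$. Since $\lambda\beta-\kappa\alpha/2\ge\lambda(\frac34-\frac e8)>\frac\lambda3$,
\[
s_2+s_X\le\lambda\beta\alpha^m-\frac{\lambda\alpha^{m-2}}3\int_X\rho_X .
\]

In either case, adding \eqref{e:01Y} and using $\alpha\ge1/(2m)$ gives $s\le T-\delta\bad(G)$. This proves Lemma~\ref{l:main} for $\ell\ge2$.\qed

\subsection{The case $\ell=1$}

Here $m=k+1$ and $k\ge3$, so $\lambda=1/K\le27/256$ and $\kappa\le4/27$. Define
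\[
\Gamma=(3/2)^{1/m}\alpha,\qquad w(y)=\frac{\rho_Y(y)}\Gamma\quad(y\in Y),\qquad \tau_x=\frac1{b_x}\int_{B_x}w\quad(x\in X).
\]
By Claim~\ref{c:rough}(c), both $w$ and $\tau$ take values in $[0,1]$.

\begin{claim}\label{c:l1}
We have
\[
s_2+s_X+s_Y\le\int_{x\in X}\left(\kappa\alpha^kb_x\Big(1-\frac{z_x/\alpha+\tau_x}{60}\Big)+\frac{10}9\alpha^{k-1}\int_{Y_x}\rho_Y\right).
\]
\end{claim}

\begin{proof}
In addition to \eqref{e:2X}, we have the trivial bound $s_2(y)\le\alpha^k\rho^-_X(y)$. Give it weight $w(y)$, give the bound on $s_2(y)$ in \eqref{e:2X} weight $1-w(y)$, and integrate over $Y$. Changing the order of summation, we obtain
\[
s_2\le\int_{x\in X}\Big(\kappa(1-\tau_x)b_x(\alpha-z_x)^k+\alpha^k\int_{A_x}w\Big).
\]
By Lemma~\ref{l:local}(iv),
\[
s_Y\le\frac\kappa2\Gamma^m\int_Yw=\int_{x\in X}\frac34\kappa\alpha^k\Big(\tau_xb_x+\int_{Y_x}w\Big).
\]
Add these two bounds and the bound on $s_X$ in \eqref{e:2X}. As $A_x\subseteq Y_x$, the integrand at $x$ is at most $\kappa J_x+(1+\frac34\kappa)\alpha^k\int_{Y_x}w$, where
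\[
J_x=(1-\tau_x)(b_x+z_x)(\alpha-z_x)^k+\tau_x\Big(z_x(\alpha-z_x)^k+\frac34b_x\alpha^k\Big).
\]
We have $1+\frac34\kappa\le\frac{10}9$ and $w\le\rho_Y/\alpha$, which accounts for the last term in the claim.

To bound $J_x$, apply \eqref{e:bz} to its first summand. For the second, \eqref{e:amgm} and $b_x>\alpha/2$ give $z_x(\alpha-z_x)^k\le\lambda\alpha^m\le\frac{27}{128}b_x\alpha^k$. Therefore
\[
\frac{J_x}{b_x\alpha^k}\le1-(1-\tau_x)\frac{z_x}\alpha-\frac5{128}\tau_x\le1-\frac5{128}\max\Big\{\frac{z_x}\alpha,\tau_x\Big\}\le1-\frac{z_x/\alpha+\tau_x}{60}.\qedhere
\]
\end{proof}

The last term in Claim~\ref{c:l1} is paid for by \eqref{e:01}, because
\[
\frac{10}9\alpha^{k-1}\le0.95\cdot\frac\lambda{3\beta^2}.
\]
Indeed, for $k=3$ we have $\frac{10}9(\alpha\beta)^2\le\frac{10}9(0.22\cdot0.78)^2<0.033<0.95\lambda/3$. For $k\ge4$ use $\alpha\le1/m$, $\lambda>1/(em)$ and $m^{m-3}\ge25$. Adding \eqref{e:01} to Claim~\ref{c:l1}, and using $b_x>\alpha/2$, we find that
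\[
T-s\ge\int_{x\in X}\left(\frac\lambda6\rho^0_Y(x)+\frac{\kappa\alpha^k}{120}\rho_X(x)+\frac{\kappa\alpha^k}{60\Gamma}\int_{B_x}\rho_Y+\frac\lambda{60}\int_{Y\setminus B_x}\rho_Y\right).
\]
As $\alpha\ge1/(2m)$, the right side is at least $\delta\bad(G)$ for some $\delta=\delta(k)>0$. This completes the proof of Lemma~\ref{l:main}.\qed

\section{The extremal graphs}\label{s:exact}

We keep the notation of Section~\ref{s:upper}. For $y\in Y$, let
\[
h(y)=-\rho^+_X(y)^k\rho^-_X(y)^\ell+\begin{cases}\kappa\alpha^{m-1}\rho^+_X(y)&\text{if }k>\ell,\\ \lambda\alpha^m&\text{if }k=\ell.\end{cases}
\]
By \eqref{e:amgm}, $h\ge0$. The \emph{defect} of $x\in X$ and of $y\in Y$ is the nonnegative number
\[
\Delta(x)=\rho_X(x)+\rho^0_Y(x)+\OPT-F(\alpha,d_x),\qquad\Delta(y)=\rho_Y(y)+\rho^0_X(y)+h(y).
\]

\begin{claim}\label{c:avg}
Late members of a balanced sequence satisfy $\int\Delta=O(\OPT-s)$.
\end{claim}

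\begin{proof}
We have $s_1(x)\le\beta^mg(d_x)$ and $s_2(y)\le\rho^+_X(y)^k\rho^-_X(y)^\ell$, so $s_1+s_2\le T-\int_Yh$. Every star of another type contains a bad pair, so $s_0+s_X+s_Y=O(\bad(G))$. By \eqref{e:T},
\[
\frac1\alpha\int_{x\in X}\big(\OPT-F(\alpha,d_x)\big)+\int_Yh\le\OPT-s+O(\bad(G)).
\]
Finally, $\bad(G)=O(\OPT-s)$ by Lemma~\ref{l:main}.
\end{proof}

From now on $G=G_n$ is an extremal $n$-vertex graph and $n\to\infty$. We saw in Section~\ref{s:lower} that this sequence is balanced and that $s\to\OPT$.

\begin{claim}\label{c:max}
$\max_v\Delta(v)=o(1)$.
\end{claim}

\begin{proof}
Let $v$ have the largest defect. Choose $\eta=\eta_n>0$ tending to $0$, such that $\eta^2$ exceeds both $\OPT-s(G)$ and $|\sigma(v)-(m+1)s(G)|$. Let $G'$ be the same graph with the measure $(1-\eta)\mu+\eta\mathbf 1_v$. Then
\[
s(G')=s(G)+\eta\big(\sigma(v)-(m+1)s(G)\big)+O(\eta^2)\ge\OPT-O(\eta^2).
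\]
All values of $\sigma$ and $\rho$ change by $O(\eta)$. Hence the graphs $G'$ form a balanced sequence, and by Claim~\ref{c:rough}(a) they have the same sets $X$ and $Y$. The defect $\Delta'(v)$ in $G'$ is $\Delta(v)+O(\eta)$. As $v$ has weight at least $\eta$ in $G'$, Claim~\ref{c:avg} gives $\eta\Delta'(v)=O(\eta^2)$. Thus $\Delta(v)=O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
By Claim~\ref{c:max}, every vertex lies in $o(n)$ bad pairs. By the uniqueness in Lemma~\ref{l:opt}, $\alpha=\alpha_*+o(1)$ and $d_x=d_*+o(1)$ uniformly in $x\in X$.

For $y\in Y$ put $t_y=\rho^+_X(y)/\alpha$. If $k=\ell$, then $h(y)=o(1)$ means that $t_y=\frac12+o(1)$, and we put $Y_1=Y$. If $k>\ell$, it means that $\kappa t_y-g(t_y)=o(1)$. In that case $Y$ splits into a set $Y_1$ on which $t_y=t_0+o(1)$ and a set $Y_2$ on which $t_y=o(1)$. In both cases, every vertex of $X$ has $\Omega(n)$ in-neighbors and $\Omega(n)$ out-neighbors in $Y$. The same holds for the neighbors in $X$ of a vertex of $Y_1$, and every vertex of $Y$ has $\Omega(n)$ in-neighbors in $X$.

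We now change $G$ at a single pair $\{v,w\}$, keeping $X$ and $Y$ fixed. This affects only the $(m+1)$-sets that contain $v$ and $w$. Call such a set \emph{clean} if it contains no bad pair other than possibly $\{v,w\}$. Only $o(n^{m-1})$ of the affected sets are not clean. A copy of $\SK$ of type $0$, $X$ or $Y$ has at least two bad pairs, while a copy of type $1$ or $2$ has none. So if $\{v,w\}$ is bad, then no clean set induces $\SK$. Each of the following changes would therefore contradict extremality.

\emph{A non-edge between $x\in X$ and $y\in Y$.} Add the arc from $x$ to $y$. This creates $\Omega(n^{m-1})$ copies with center $x$ and out-leaf $y$.

\emph{An edge between $y,y'\in Y$.} Delete it. There are $\Omega(n)$ in-neighbors of $y$ in $X$ that are adjacent to $y'$. Since $k\ge2$, each is the center of $\Omega(n^{m-2})$ new copies having $y$ and $y'$ as leaves.

\emph{An arc from $y\in Y_2$ to $x\in X$.} Reverse it. Only $o(n^{m-1})$ copies with center $y$ are lost, since they need a second out-neighbor of $y$. The number of copies with center $x$ grows by
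\[
\big(ka_x^{k-1}b_x^\ell-\ell a_x^kb_x^{\ell-1}+o(1)\big)\frac{n^{m-1}}{k!\,\ell!},
\]
which is $\Omega(n^{m-1})$ because $d_*<k/m$.

\emph{An edge between $x,x'\in X$.} Delete it. By the previous step $B_x\subseteq Y_1$. All but $o(n)$ vertices of $B_x$ are adjacent to $x'$, and each of those is the center of $\Omega(n^{m-2})$ new copies having $x$ and $x'$ as leaves.

So for large $n$ there are no bad pairs, and no arc leaves $Y_2$. For $k>\ell$, counting the arcs from $Y$ to $X$ in two ways gives $t_0|Y_1|=(1-d_*+o(1))|Y|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:count}]
In an orientation of a complete bipartite graph, a vertex of degree $t$ and out-degree $p$ is the center of $\binom pk\binom{t-p}k$ copies. This expression is symmetric and log-concave in $p$, so it is at most $b(t)$. Equality holds at all vertices if we number both parts and direct $x_i$ to $y_j$ exactly when $i+j$ is even. Now apply Theorem~\ref{t:exact}.
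\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Exact counts}

For $k>\ell$ and large $n$, Theorem~\ref{t:exact} reduces the exact problem to one about degree sequences. One has to maximize $\sum_v\binom{d^+(v)}k\binom{d^-(v)}\ell$ over the orientations of complete bipartite graphs, and the feasible sequences are given by the Gale--Ryser theorem. We have not carried out this integer optimization.

\subsubsection*{Stars with at most three leaves}

Our estimates do not reach $m=3$. We rely on~\cite{BGK} for the value of $i(S_{2,1})$, and we do not know whether Theorem~\ref{t:exact} holds for this star. We prove nothing about $S_{1,1}$, for which the iterated blow-up of a directed $4$-cycle beats every orientation of a complete bipartite graph.

\appendix

\section{Proof of the first estimates}\label{s:app}

We prove Claim~\ref{c:rough}. Every numerical bound below that depends on $m$ is weakest at the least $m$ in the stated range. Let
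\[
S_0=\lambda\Big(\frac m{m+1}\Big)^m\ \text{ for }m\ge5,\qquad S_0=0.416\lambda\ \text{ for }(2,2),\qquad S_0=0.0434\ \text{ for }(3,1).
\]
Then $S_0<(m+1)\OPT$. In the first and last cases this follows by evaluating $F$ at $(\frac1{m+1},\frac km)$, and for $(2,2)$ we have $\OPT=\lambda/12$. Since the sequence is balanced, we may assume that $S:=(m+1)s>S_0$ and that
\begin{equation}\label{e:S0}
\sigma(v)=S+o(1)\qquad\text{and}\qquad\sigma(v)>S_0\qquad\text{for every vertex }v.
\end{equation}

\subsection{Inequalities common to all cases}

In each case we first show that no degree lies in $[D,1-r]$. Suppose this is known. Exposing a leaf in $X$, we get for every vertex $v$
\begin{equation}\label{e:leafX}
\Pr[\phi\text{ is a star with a leaf in }X\mid\phi(c)=v]\le\big(k\kappa\rho^+_X(v)+L\rho^-_X(v)\big)r^{m-1}.
\end{equation}
Suppose that $\sigma_L\le\theta<S_0$ on $X$. Then $\alpha(S-\theta-o(1))\le\int_X\sigma_c\le S/(m+1)$. Together with \eqref{e:leafX}, this gives
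\begin{equation}\label{e:up}
\alpha\le\frac1{m+1}\cdot\frac{S_0}{S_0-\theta}+o(1)\qquad\text{and}\qquad s_1(x)\ge S_0-\theta-L\alpha r^{m-1}\quad(x\in X).
\end{equation}
These two bounds will prove (a) and (b). Every star not of type $Y$ meets $X$, so $s-s_Y\le\int_X\sigma=\alpha S+o(1)$. Hence
\begin{equation}\label{e:low}
\alpha\ge\frac1{m+1}-\frac{s_Y}{S_0}-o(1).
\end{equation}

For (c), assume (a) and fix $y\in Y$ with $\rho_Y(y)=\gamma$, so that $\gamma\le D$. Put $p=\rho^0_Y(y)=1-\alpha-\gamma$. We split $\sigma(y)$ into four contributions.
\begin{itemize}
\item $Q_1$: $y$ is the center and all leaves are in $Y$. Then $Q_1\le\lambda\gamma^m$.
\item $Q_2$: $y$ is the center and some leaf is in $X$. This is bounded by \eqref{e:leafX}.
\item $Q_3$: $y$ is a leaf and all leaves are in $Y$. According to whether the center is in $X$ or in $Y$,
\[
Q_3\le\big(L\rho^+_X(y)+k\kappa\rho^-_X(y)\big)p^{m-1}+L\gamma\min\{\gamma,p\}^{m-1}.
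\]
\item $Q_4$: $y$ is a leaf and some leaf is in $X$. By Lemma~\ref{l:local}(iii), $Q_4\le MD\rho^0_X(y)r^{m-2}$.
\end{itemize}
Since $\rho_X(y)+\rho_X^0(y)=\alpha\le r$ and $k\kappa\le L$, we obtain
\begin{equation}\label{e:gamma}
S_0<\lambda\gamma^m+L\gamma\min\{\gamma,p\}^{m-1}+\max\{L\alpha p^{m-1}+Lr^m,\ MDr^{m-1}\}.
\end{equation}
Moreover, \eqref{e:amgm} and $L\le K\lambda=\lambda/\lambda_{1,m-1}$ give
\begin{equation}\label{e:ap}
L\alpha p^{m-1}\le\lambda(1-\gamma)^m .
\end{equation}

\subsection{The case $m\ge5$}

Here $S_0/\lambda>1/e>0.367$. By Lemma~\ref{l:local}, $\sigma(v)\le\lambda\varphi(\rho(v))$, where $\varphi(t)=t^m+Kt(1-t)^{m-1}$ is convex on $[2/m,1]$. We have
\[
\varphi(0.55)\le0.55^m+0.55\,em\cdot0.45^{m-1}<0.357 .
\]
Let $\theta=\lambda K(1-r)r^{m-1}=\lambda(m-1)^{2-m}$. Then $\theta<S_0/(m+1)$, and
\[
\lambda\varphi(1-r)=S_0\Big(1-\frac1{m^2}\Big)^m+\theta\le\frac m{m+1}S_0+\theta<S_0 .
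\]
So no degree lies in $[D,1-r]$, and $\sigma_L\le\theta$ on $X$. Now \eqref{e:up} gives $\alpha<1/m$ and $s_1(x)/\lambda\ge0.367-m(m-1)^{1-m}>1/3$. This proves (a) and (b).

For (c), note that $Lr^m\le\lambda(m-1)^{1-m}$. By \eqref{e:const}, $MDr^{m-1}/\lambda$ is at most $0.051$ for $m=5$, and at most $0.007$ for $m\ge6$.

Suppose that $\gamma\ge0.45$. If $m\ge6$, use $\gamma\min\{\gamma,p\}^{m-1}\le2^{-m}$ and \eqref{e:ap}. The right side of \eqref{e:gamma} is then at most
\[
\lambda\big(2\cdot0.55^m+em2^{-m}+0.007\big)<0.32\lambda,
\]
a contradiction. If $m=5$, then $S_0>0.4\lambda$ and $s_Y\le\lambda\gamma^5$. By \eqref{e:low},
\[
\alpha+\gamma\ge\tfrac16+\gamma-2.5\gamma^5-o(1)>0.55,
\]
since the concave function $\frac16+\gamma-2.5\gamma^5$ exceeds $0.57$ at $0.45$ and at $0.55$. Thus $p<0.45$, and the right side of \eqref{e:gamma} is at most
\[
\lambda\big(0.55^5+K(1-p)p^4+0.051\big)<0.38\lambda,
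\]
again a contradiction.

So $\gamma<0.45$, and hence $(1+em)\gamma^m<0.27$. As $0.27+0.051<0.367$, the maximum in \eqref{e:gamma} is attained by its first entry. Therefore
\begin{equation}\label{e:g5}
S_0/\lambda<(1-\gamma)^m+(m-1)^{1-m}+(1+em)\gamma^m .
\end{equation}
The right side is convex in $\gamma$ and is less than $0.33$ at $\gamma=0.45$. At $\gamma_0=\frac{1+0.3/m}{m+1}$ we have $\gamma_0^m<1.35(m+1)^{-m}$, and
\[
(1-\gamma_0)^m=\frac{S_0}\lambda\Big(1-\frac{0.3}{m^2}\Big)^m\le\frac{S_0}\lambda-\frac{0.11}{m+0.3},\qquad
(m-1)^{1-m}+\frac{1.35(1+em)}{(m+1)^m}<\frac{0.11}{m+0.3}.
\]
So \eqref{e:g5} fails on $[\gamma_0,0.45]$, and $\gamma<\gamma_0$. Finally, \eqref{e:low} and $s_Y\le\lambda\gamma^m$ give $(m+1)\alpha>1-4(m+1)^{1-m}$. By Bernoulli's inequality, $\alpha^m>0.98(m+1)^{-m}$, and (c) follows.

\subsection{The case $(k,\ell)=(2,2)$}

Here $L=\frac{128}{27}\lambda$, $M=32\lambda$, $r=\frac14$ and $D=0.43$. The function $t^4+\frac{128}{27}t(1-t)^3$ decreases on $[0.43,0.5]$ and is convex on $[0.5,0.75]$. It is less than $0.412$ at $0.43$ and at $0.75$. By Lemma~\ref{l:local} and \eqref{e:S0}, no degree lies in $[0.43,0.75]$. We may take $\theta=\lambda/18$ in \eqref{e:up}, which gives $\alpha<0.24$ and $s_1(x)/\lambda\ge0.416-\frac1{18}-\frac1{54}>\frac13$.

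We have $MDr^3=0.215\lambda$ and $0.215+\frac{155}{27}\cdot0.43^4<0.412$. So the maximum in \eqref{e:gamma} is attained by its first entry, and
\[
0.416<(1-\gamma)^4+\frac1{54}+\frac{155}{27}\gamma^4 .
\]
The right side is convex and is less than $0.411$ at $0.215$ and at $0.43$. Hence $\gamma<0.215$. Then \eqref{e:low} and $s_Y\le\lambda\gamma^4$ give $\alpha>0.1948$, and $(0.215/0.1948)^4<1.49$.

\subsection{The case $(k,\ell)=(3,1)$}

Here $\lambda=\frac{27}{256}$, $\kappa=\frac4{27}$, $k\kappa=\frac49$, $L=1$, $r=0.22$ and $D=0.55$. We begin by bounding in-degrees.

\begin{claim}\label{c:indeg}
If $\rho^-(v)>0.36$, then $\rho^0(v)\le0.16$ and $\rho^-(v)\le0.68$.
\end{claim}

\begin{proof}
Let $a=\rho^+(v)$, $b=\rho^-(v)$ and $t=\rho^0(v)$. By Lemma~\ref{l:local},
\[
\sigma(v)\le a^3b+\big(a+\tfrac49b\big)t^3 .
\]
For fixed $t$ this decreases in $b$ when $b\ge0.36$. So $t<0.64$ and
\[
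\sigma(v)\le\psi(t):=0.36(0.64-t)^3+(0.8-t)t^3 .
\]
The function $\psi$ is convex on $[0.16,0.46]$, with $\psi(0.16)<0.0425$ and $\psi(0.46)<0.036$. Its first summand is decreasing. Its second increases up to $t=0.6$, where it has its maximum $0.0432$. On the intervals $[0.46,0.5]$, $[0.5,0.56]$ and $[0.56,0.64]$, the function $\psi$ is therefore at most
\[
0.0021+0.0375,\qquad0.001+0.0422\qquad\text{and}\qquad0.00019+0.0432,
\]
respectively. All these values are below $S_0=0.0434$, so $t\le0.16$. If also $b>0.68$, then $\sigma(v)\le0.68\cdot0.32^3+0.16^3<S_0$, which is impossible.
\end{proof}

\begin{claim}\label{c:second}
Let $v$ be a vertex, $t\ge0.22$, and $R$ a set with $\mu(R)\le t$. The stars whose three other leaves lie in $R$ contribute at most $0.36t^3$ to $\sigma_L(v)$.
\end{claim}

\begin{proof}
Expose an out-leaf other than the one mapped to $v$, and let $w\in R$ be its image. Then expose the center, which is an in-neighbor of $w$. The last two leaves lie in the set of non-neighbors of $w$ in $R$, which has measure at most $t_w=\min\{\rho^0(w),t\}$.

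If $v$ sends an arc to the center, then $v$ is the in-leaf, and the last two leaves contribute at most $t_w^2$. If $v$ receives an arc from the center, then it is one of three out-leaves. The last two leaves are then of different kinds, and the contribution is at most $3\cdot\frac14t_w^2$. So the total is at most $\int_{w\in R}\rho^-(w)t_w^2$. By Claim~\ref{c:indeg} and $0.68\cdot0.16^2<0.36\cdot0.22^2$, the integrand is at most $0.36t^2$.
\end{proof}

Take $R$ to be the set of non-neighbors of $v$. If $\rho(v)\le0.78$, we get $\sigma(v)\le\lambda\rho(v)^4+0.36(1-\rho(v))^3$. This bound is convex in $\rho(v)$ and is less than $0.043$ at $0.55$ and at $0.78$. So no degree lies in $[0.55,0.78]$. Claim~\ref{c:second} also allows $\theta=0.00384>0.36\cdot0.22^3$ in \eqref{e:up}. Hence $\alpha<0.22$ and $s_1(x)>0.0372>\lambda/3$, which proves (a) and (b).

For (c) we need a better bound on $Q_4$. Write $\rho^0_X(y)=\nu\alpha$ with $\nu\in[0,1]$.

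\begin{claim}\label{c:Q4}
$Q_4\le0.0067\nu$.
\end{claim}

\begin{proof}
For $x\in X$ we have $\lambda\rho_Y(x)^4\ge s_1(x)>0.0372$. Hence $\rho_Y(x)>0.77$ and $\rho^0_Y(x)<0.23-\alpha$.

The stars whose three other leaves all lie in $X$ contribute at most $0.55(\nu\alpha)^3$. In any other star counted by $Q_4$, those three leaves contain two ordered pairs with the first leaf in $X$ and the second in $Y$. Choose a center adjacent to $y$, a non-neighbor $x\in X$ of $y$, and a non-neighbor $y'\in Y$ of $x$. At most six assignments of distinct leaves to $y,x,y'$ agree with the directions of the arcs at the center. The last leaf must be a non-neighbor of $x$. Therefore
\[
Q_4\le0.55(\nu\alpha)^3+\frac62\cdot0.55\cdot\nu\alpha(0.23-\alpha)\cdot0.22\le0.55\nu\big(\alpha^3+0.66\alpha(0.23-\alpha)\big).
\]
The last bracket is increasing in $\alpha$ and equals $0.0121$ at $\alpha=0.22$.
\end{proof}

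Lemma~\ref{l:local}(iv) gives $s_Y\le\frac2{27}\gamma^4$, so \eqref{e:low} implies
\begin{equation}\label{e:low31}
\alpha\ge0.2-1.707\gamma^4-o(1).
\end{equation}

Suppose that $\gamma\ge0.4$. Then $p\le\bar p:=0.8-\gamma+1.71\gamma^4$, and $\bar p\ge0.25$. Claim~\ref{c:second} gives $Q_3\le0.36\bar p^{\,3}$, and \eqref{e:leafX} gives $Q_2\le(1-\nu)0.22^4$. With Claim~\ref{c:Q4},
\[
\sigma(y)\le\lambda\gamma^4+0.36\big(0.8-\gamma+1.71\gamma^4\big)^3+0.0067 .
\]
The right side is convex in $\gamma$ and is less than $0.041$ at $0.4$ and at $0.55$. This contradicts \eqref{e:S0}.

Hence $\gamma<0.4$, and so $p>r$. The earlier bounds on $Q_2$ and $Q_3$, together with \eqref{e:ap}, give
\begin{align*}
Q_2+Q_3&\le\rho^+_X(y)\big(p^3+\tfrac49r^3\big)+\rho^-_X(y)\big(\tfrac49p^3+r^3\big)+\gamma^4\\
&\le(1-\nu)\alpha\big(p^3+\tfrac49r^3\big)+\gamma^4\le(1-\nu)\big(\lambda(1-\gamma)^4+0.00105\big)+\gamma^4 .
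\end{align*}
Since $\lambda(1-\gamma)^4>0.0067$, adding $Q_1$ and $Q_4$ yields
\[
\sigma(y)\le\lambda(1-\gamma)^4+(1+\lambda)\gamma^4+0.00105 .
\]
The right side is convex, and it is less than $0.04331$ at $0.216$ and at $0.4$. So $\gamma<0.216$ by \eqref{e:S0}, and then $\alpha>0.196$ by \eqref{e:low31}. As $(0.216/0.196)^4<1.48$, this proves (c) and completes the proof of Claim~\ref{c:rough}.\qed

\end{document}
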